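\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short proof of Hecke duality for Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Heim defined a space of Jacobi forms of degree $2$ by relations
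among Fourier coefficients. We give short proofs of their three theorems on
this space: its description by two embedded Hecke operators, its Hecke
invariance, and the duality of the Eisenstein series. The last two are obtained
under weaker assumptions on the index. For the first we also supply a step
that is missing from the original argument.
\end{abstract}
\maketitle

\section{Introduction and statement of results}
In this paper we give a simpler proof of the result of Bringmann and Heim
\cite{BH07} that the Hecke duality relations cut out a non-zero, proper, Hecke
invariant space of Jacobi forms of degree $2$.

The model for this space is the Spezialschar of Maass \cite{Ma79}, which
consists of the Siegel modular forms of degree $2$ whose Fourier coefficients
obey the Maass relations. Heim \cite{He08} showed that these are exactly the
forms on which the two natural embeddings of the elliptic Hecke operators agree.
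Similar characterizations are known for orthogonal groups \cite{HM10} and
paramodular groups \cite{HK17}. Garrett and Heim \cite{GH15} found a duality of
this kind for degenerate principal series of symplectic groups and applied it
to Ikeda lifts.

To describe the analogue for Jacobi forms, let $J_{k,m}^2$ be the space of
Jacobi forms of degree $2$, weight $k$, and index $m\geq1$. The Fourier
coefficients $C(N,R)$ of $\Phi\in J_{k,m}^2$ are indexed by
$N=\sm{n_{11}}{n_{12}/2}{n_{12}/2}{n_{22}}$ and $R=(r_1,r_2)$ with all $n_{ij}$
and $r_i$ in $\Z$. We call such pairs \emph{integral}. The \emph{invariants}
$D_1,D_2,D$ of any pair $(N,R)$ are given by
\[
\begin{pmatrix}D_1&D\\ D&D_2\end{pmatrix}:=R^tR-4mN .
\]
The coefficient $C(N,R)$ is determined by the invariants and by $R$ modulo $2m$
(see Section~\ref{BasicSection}), and we denote it by $C_{r_1,r_2}(D_1,D_2,D)$.
This symbol is $0$ if its arguments do not come from an integral pair.

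\begin{definition}[Bringmann and Heim]
Let $p\nmid 2m$ be a prime, $p\bar p\equiv1\pmod{2m}$, and
$\chi_*(p):=\left(\frac{*}{p}\right)$. The space $\E_{k,m}^{(p)}$ consists of
those $\Phi\in J_{k,m}^2$ such that, for all $D_1,D_2,D,r_1,r_2\in\Z$,
\begin{equation}\label{relation}
\begin{split}
\big(\chi_{D_1}(p)&-\chi_{D_2}(p)\big)\,C_{r_1,r_2}(D_1,D_2,D)\\
={}&p^{2-k}\big(C_{r_1,pr_2}(D_1,p^2D_2,pD)-C_{pr_1,r_2}(p^2D_1,D_2,pD)\big)\\
&+p^{k-1}\big(C_{r_1,\bar pr_2}(D_1,D_2/p^2,D/p)
 -C_{\bar pr_1,r_2}(D_1/p^2,D_2,D/p)\big).
\end{split}
\end{equation}
The intersection of these spaces over all $p\nmid2m$ is denoted by $\E_{k,m}$.
\end{definition}

The first theorem expresses \eqref{relation} through the two embeddings of the
Hecke Jacobi operator $T^J(p)$ of degree $1$ (see Section~\ref{HeckeSection}).

\begin{theorem}\label{DualityTheorem}
For $\Phi\in J_{k,m}^2$ and a prime $p\nmid2m$, the following are equivalent:
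\begin{enumerate}
\item $\Phi\in\E_{k,m}^{(p)}$.
\item $\Phi|\left(T^J(p)^\uparrow-T^J(p)^\downarrow\right)=0$.
\end{enumerate}
\end{theorem}

This is Theorem 1.1 of \cite{BH07}. As there, and as in degree $1$
\cite[Theorem 4.5]{EZ85}, the Legendre symbol comes from counting square roots
modulo $p$. We read off the coefficients in one step, without a theta
decomposition. However, the function in (2) may also have Fourier coefficients
with $n_{12}\in\frac1p\Z\setminus\Z$, and these do not appear in
\eqref{relation}. They are overlooked in \cite[Section 4]{BH07}, where
$n_{12}/p+\lambda r_2$ is treated as an integer. Lemma~\ref{lines} deals with
them by the usual inversion of line sums in $\F_p^2$.

The second theorem concerns the local Hecke Jacobi algebras
$\mathcal H_p^{J,2}$ of degree $2$.

\begin{theorem}\label{InvTheorem}
Let $q\nmid2m$ be a prime. Then $\E_{k,m}^{(q)}$ is invariant under
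$\mathcal H_p^{J,2}$ for every prime $p\neq q$.
\end{theorem}

Theorem 1.2 of \cite{BH07} assumes in addition that $p\nmid 2m$ and that $m$ is
$1$ or a prime. It is proved by following the Fourier coefficients through
twelve families of coset representatives. We need neither coefficients nor
explicit representatives. Our argument is a classical form of the familiar
adelic fact that operators at different primes commute. Like that theorem, it
says nothing about $p=q$.

The third theorem implies that the Eisenstein series $E_{k,m}^{J,2}$ (see
Section~\ref{EisenSection}) belongs to $\E_{k,m}$.

\begin{theorem}\label{EisenTheorem}
Let $k>4$. For every prime $p$ with $p^2\nmid m$ we have
\[
E_{k,m}^{J,2}|\left(T^J(p)^\uparrow-T^J(p)^\downarrow\right)=0 .
\]
\end{theorem}

This contains both cases of Theorem 1.3 of \cite{BH07}, namely $m$ square-free
and $p\nmid m$. The proof there starts from Garrett's double cosets \cite{Ga84}
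and splits the series into two parts. One part requires the Eisenstein series
of degree $1$ to be an eigenform, also for $p\mid m$. The other is expanded in
Poincar\'e series and requires a kernel identity and the commutativity of Hecke
Jacobi operators. We keep only the double cosets, for which we include a short
proof, and apply Gelfand's involution trick. Exchanging the two variables
changes the sign of the difference in question but fixes Garrett's
representatives, and this forces the difference to vanish term by term.

In the last section we deduce directly from \eqref{relation} that Eisenstein
series of Klingen type lie in none of the spaces $\E_{k,m}^{(p)}$. We do not
recover the explicit formulas obtained as by-products in \cite{BH07}.

\section{Basic facts about Jacobi forms}\label{BasicSection}
We fix notation and refer to \cite{EZ85,Zi89} for background. Vectors are rows,
and $e(x):=e^{2\pi ix}$. The Heisenberg group $H_n$ consists of the pairs
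$(X;\kappa)$, where $X=(\lambda,\mu)$ has length $2n$ and $\kappa$ is a scalar.
The Jacobi group $G_n^J:=Sp_n\ltimes H_n$ has the multiplication rules
\begin{equation}\label{law}
(X;\kappa)(X';\kappa')
=\big(X+X';\kappa+\kappa'+\lambda{\mu'}^t-\mu{\lambda'}^t\big),
\qquad (X;\kappa)\,g=g\,(Xg;\kappa)
\end{equation}
for $g\in Sp_n$. We write $[X]=[\lambda,\mu]:=(X;0)$, $\Gamma_n:=Sp_n(\Z)$,
$\Gamma:=\Gamma_1$, and $\Gamma_n^J:=G_n^J(\Z)$. The group $G_n^J(\R)$ acts
from the right on functions on $\HH_n\times\C^n$ by
\begin{align*}
\Phi|g\,(\Tau,Z)&:=\det(J)^{-k}\,e\big(-mZJ^{-1}CZ^t\big)\,
\Phi\big((A\Tau+B)J^{-1},ZJ^{-1}\big),\\
\Phi|(X;\kappa)\,(\Tau,Z)&:=
e\big(m(\lambda\Tau\lambda^t+2\lambda Z^t+\lambda\mu^t+\kappa)\big)\,
\Phi(\Tau,Z+\lambda\Tau+\mu),
\end{align*}
where $g=\sm ABCD$ and $J=C\Tau+D$. The space $J_{k,m}^n$ consists of the
holomorphic $\Gamma_n^J$-invariant functions with an expansion
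\[
\Phi=\sum_{R^tR-4mN\leq0}C(N,R)\,\ee_{N,R},\qquad
\ee_{N,R}(\Tau,Z):=e\big(\tr(N\Tau)+RZ^t\big).
\]
Substituting into the definition of the action gives
\begin{align}
\ee_{N,R}\big|\sm AB0{(A^t)^{-1}}
&=\det(A)^k\,e\big(\tr(NBA^t)\big)\,\ee_{A^tNA,\,RA},\label{parabolic}\\
\ee_{N,R}|[\lambda,\mu]
&=e\big((R+m\lambda)\mu^t\big)\,\ee_{N',\,R+2m\lambda},\label{heis}
\end{align}
with $N'=N+m\lambda^t\lambda+\frac12(R^t\lambda+\lambda^tR)$. The two pairs in
\eqref{heis} have the same matrix $R^tR-4mN$. Taking $\lambda$ integral and
$\mu=0$ therefore shows that $C_{r_1,r_2}(D_1,D_2,D)$ is well defined.

There are two embeddings of $G_1^J$ into $G_2^J$ with commuting images. The
first is
\[
\sm abcd^\uparrow:=
\left(\begin{smallmatrix}a&0&b&0\\0&1&0&0\\c&0&d&0\\0&0&0&1\end{smallmatrix}\right),
\qquad
(\lambda,\mu;\kappa)^\uparrow:=(\lambda,0,\mu,0;\kappa).
\]
The second is $\gamma^\downarrow:=w\gamma^\uparrow w$, where
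$w:=\sm\sigma00\sigma\in\Gamma_2$ and $\sigma:=\sm0110$. We identify
$\Gamma\times\Gamma$ with $\Gamma^\uparrow\Gamma^\downarrow$.

\section{Hecke Jacobi operators}\label{HeckeSection}
For $S\in Sp_n(\Q)$, let $l$ be the least positive integer such that $lS$ is
integral, and put
\[
\Phi|T_n^J(S):=\sum_{g\in\Gamma_n\backslash\Gamma_nS\Gamma_n}\
\sum_{X\in\Z^{2n}/l\Z^{2n}}\Phi|g[X].
\]
The algebra $\mathcal H_p^{J,2}$ is generated by the operators $T_2^J(S)$ with
$S$ equal to $I_4$, $\diag(p^{-1},p^{-1},p,p)$, or $\diag(p^{-1},1,p,1)$.

In degree $1$ let $\alpha(y):=\sm y00{1/y}$ and $\nu(b):=\sm1b01$, and set
$T^J(p):=p^{k-4}T_1^J(\alpha(p))$. The Hermite normal forms of the primitive
matrices of determinant $p^2$ give
\begin{equation}\label{Tp}
T^J(p)=p^{k-4}\,U\sum_{\lambda,\mu\bmod p}[\lambda,\mu],\qquad
U:=\alpha(p)+\sum_{b=1}^{p-1}\nu(b/p)+\sum_{b=0}^{p^2-1}\alpha(1/p)\nu(b).
\end{equation}
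Embedding each term yields $T^J(p)^\uparrow$ and $T^J(p)^\downarrow$. We
abbreviate
\[
\Delta_p:=T^J(p)^\uparrow-T^J(p)^\downarrow .
\]

\begin{lemma}\label{formal}
Let $\Phi$ be a $\Gamma_n^J$-invariant vector in any complex right
representation of $G_n^J(\Q)$.
\begin{enumerate}
\item The vector $\Phi|T_n^J(S)$ is well defined and $\Gamma_n^J$-invariant.
\item If $n=2$, then $F:=\Phi|\Delta_p$ is invariant under $\Gamma\times\Gamma$
and $H_2(\Z)$, and $F|w=-F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g[lY]=[lYg^{-1}]g$, and $lg^{-1}$ is integral. Hence $\Phi|g[X]$
depends only on $\Gamma_ng$ and on $X$ modulo $l$. By \eqref{law}, the groups
$\Gamma_n$ and $H_n(\Z)$ permute these terms. This proves (1). Consequently
$\Phi|T^J(p)^\uparrow$ is invariant under $(\Gamma_1^J)^\uparrow$. It is
invariant under $(\Gamma_1^J)^\downarrow$ because the two embeddings commute.
The same applies to $\Phi|T^J(p)^\downarrow$, and $w$ exchanges these two
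vectors.
\end{proof}

In particular $T_n^J(S)$ acts on $J_{k,m}^n$, since the $g$ may be taken block
upper triangular and \eqref{parabolic} and \eqref{heis} preserve the condition
$R^tR-4mN\leq0$.

\section{Proof of Theorem \ref{DualityTheorem}}
Let $\Phi\in J_{k,m}^2$ and $F:=\Phi|\Delta_p$. We first show that only
integral pairs need to be considered.

\begin{lemma}\label{lines}
If the Fourier coefficients of $F$ vanish at all integral pairs, then $F=0$.
\end{lemma}

\begin{proof}
For $X=(x,y)\in\Z^2$ put
\[
v(X):=\left(\begin{smallmatrix}1&0&0&y\\x&1&y&0\\0&0&1&-x\\0&0&0&1
\end{smallmatrix}\right)\in\Gamma_2,\qquad f(X):=F|v(X).
\]
We have $v(X)v(X')=\nu(xy'-yx')^\downarrow v(X+X')$ and
$v(X)\gamma^\uparrow=\gamma^\uparrow v(X\gamma)$ for $\gamma\in\Gamma$. So
Lemma~\ref{formal} gives
\begin{equation}\label{affine}
f(X)|v(X')=f(X+X'),\qquad f(X)|\gamma^\uparrow=f(X\gamma).
\end{equation}
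The exponentials occurring in $F$ have $n_{11},n_{22},r_1,r_2\in\Z$ by
Lemma~\ref{formal}, and $n_{12}\in\frac1p\Z$ by \eqref{parabolic},
\eqref{heis}, and \eqref{Tp}. By assumption $n_{12}\notin\Z$. Since $v(0,y)$
multiplies $\ee_{N,R}$ by $e(yn_{12})$, we get $f(0,p)=f(0,0)$ and
$\sum_{y=0}^{p-1}f(0,y)=0$. By \eqref{affine}, $f$ is then a function on
$\F_p^2$ whose sum over every affine line is zero. Its sum over $\F_p^2$ is
therefore zero too. Adding up the $p+1$ lines through the origin gives
$0=pf(0,0)+\sum_{X\in\F_p^2}f(X)=pF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DualityTheorem}]
Fix an integral pair $(N,R)$. By \eqref{parabolic}, the coefficient of
$\ee_{N,R}$ in $\Phi|U^\uparrow$ is the value at $s=r_1$ of
\[
p^kC_{s/p,r_2}\Big(\frac{D_1}{p^2},D_2,\frac Dp\Big)
+\sum_{b=1}^{p-1}e\Big(\frac bp\cdot\frac{s^2-D_1}{4m}\Big)C_{s,r_2}(D_1,D_2,D)
+p^{2-k}C_{ps,r_2}(p^2D_1,D_2,pD).
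\]
By \eqref{heis}, its coefficient in $\Phi|T^J(p)^\uparrow$ is $p^{k-3}$ times
the sum of this expression over $s=r_1-2m\lambda$ with $0\leq\lambda<p$. As
$p\nmid2m$, these $s$ run through all residues modulo $p$. Exactly one of them
is divisible by $p$, and it satisfies $s/p\equiv\bar pr_1\pmod{2m}$. The sum
over $b$ is $p-1$ for the $1+\chi_{D_1}(p)$ solutions of
$s^2\equiv D_1\pmod p$ and is $-1$ otherwise, so its total is
$p\chi_{D_1}(p)$. The last term does not depend on $\lambda$. The coefficient
is therefore
\[
p^{2k-3}C_{\bar pr_1,r_2}\Big(\frac{D_1}{p^2},D_2,\frac Dp\Big)
+p^{k-2}\chi_{D_1}(p)\,C_{r_1,r_2}(D_1,D_2,D)+C_{pr_1,r_2}(p^2D_1,D_2,pD).
\]
For $T^J(p)^\downarrow$ the indices $1$ and $2$ change roles. Thus
\eqref{relation} says precisely that the coefficient of $\ee_{N,R}$ in $F$ is
zero.

Integers $D_1,D_2,D,r_1,r_2$ come from an integral pair if and only if
$D_i\equiv r_i^2\pmod{4m}$ and $D\equiv r_1r_2\pmod{2m}$. If these congruences
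fail, then all terms of \eqref{relation} vanish, since $p$ is a unit modulo
$4m$. Hence (1) holds if and only if the coefficients of $F$ vanish at all
integral pairs. By Lemma~\ref{lines} this is equivalent to (2).
\end{proof}

\section{Proof of Theorem \ref{InvTheorem}}
Write $G:=G_2^J$. We use the classical fact that
$Sp_2(\Z)\to Sp_2(\Z/M\Z)$ is surjective for every $M\geq1$ \cite{NS64}. It
shows that, for each prime $\ell$, the group $\Gamma_2^J$ is dense in the open
subgroup $G(\Z_\ell)$ of $G(\Q_\ell)$.

\begin{proof}[Proof of Theorem \ref{InvTheorem}]
Let $\Phi\in\E_{k,m}^{(q)}$ and let $T=\sum_jh_j$ be one of the generators of
$\mathcal H_p^{J,2}$, so that $h_j\in G(\Z[1/p])$. Write
$\Delta_q=\sum_ic_ig_i$ with $c_i\in\Q$ and $g_i\in G(\Z[1/q])$. Multiplying
the $h_j$ on the left by elements of $\Gamma_2^J$ does not change $\Phi|T$. We
may therefore assume that they are so close to $1$ in $G(\Z_q)$ that
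$g_ih_jg_i^{-1}\in G(\Z_q)$ for all $i$ and $j$.

Fix $g=g_i$. Choose $\gamma\in\Gamma_2^J$ so close to $g$ in $G(\Z_p)$ that
$h_jg^{-1}\gamma h_j^{-1}\in G(\Z_p)$ for all $j$. The element
\[
\delta_j:=g\,\big(h_jg^{-1}\gamma h_j^{-1}\big)
=\big(gh_jg^{-1}\big)\,\gamma h_j^{-1}\in G(\Z[1/pq])
\]
is integral at $p$ by the first expression and at $q$ by the second. Hence
$\delta_j\in\Gamma_2^J$. Since $gh_j=\delta_jh_j\gamma^{-1}g$,
Lemma~\ref{formal} gives
\[
\sum_j\Phi|gh_j=\Phi|T|\gamma^{-1}g=\Phi|T|g .
\]
Multiplying by $c_i$ and summing over $i$, we obtain
$\Phi|T|\Delta_q=\sum_j\Phi|\Delta_q|h_j$. By Theorem~\ref{DualityTheorem} the
right-hand side is zero, and by the same theorem $\Phi|T\in\E_{k,m}^{(q)}$.
\end{proof}

\section{Proof of Theorem \ref{EisenTheorem}}\label{EisenSection}
Let $\Gamma_\infty^J\subset\Gamma_2^J$ be the stabilizer of the constant
function $1$. The series
\[
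E_{k,m}^{J,2}:=\sum_{\gamma\in\Gamma_\infty^J\backslash\Gamma_2^J}1|\gamma
\]
converges absolutely for $k>4$, and for even $k$ it is a non-zero element of
$J_{k,m}^2$ \cite[Section 2]{Zi89}. For odd $k$ its terms cancel in pairs,
because $1|w=-1$. So we assume that $k$ is even.

Let $P\subset Sp_2(\Q)$ be the group of matrices with lower left block zero,
and put $h_d:=\sm{I_2}0{d\sigma}{I_2}$ for $d\in\Z$. The next lemma is due to
Garrett \cite{Ga84}.

\begin{lemma}\label{cosets}
We have $Sp_2(\Q)=\bigcup_{d\in\Z}P\,h_d\,(\Gamma\times\Gamma)$.
\end{lemma}

\begin{proof}
A coset $Pg$ is determined by the isotropic plane spanned by the last two rows
of $g$. Let $(\omega_{ij})$ be coprime integral Pl\"ucker coordinates of this
plane. Isotropy means that $\omega_{24}=-\omega_{13}=:d$. The group
$\Gamma\times\Gamma$ fixes $d$ and acts on
$\sm{\omega_{12}}{\omega_{14}}{\omega_{32}}{\omega_{34}}$ by row and column
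operations. By the elementary divisor theorem we may assume that this matrix is
$\sm b00a$ with $a\geq0$ and $a\mid b$. The Pl\"ucker relation then reads
$ab+d^2=0$. Thus $a\mid d$, and coprimality gives $a=1$ and $b=-d^2$. These are
the coordinates of the plane belonging to $h_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EisenTheorem}]
We begin by collecting proportional terms. Let $\mathcal L$ be the set of lines
$\C\cdot(1|g)$ with $g\in G_2^J(\Q)$. This group acts on
$\prod_{L\in\mathcal L}L$ by $(\mathbf F|g)_{L|g}:=\mathbf F_L|g$. Let
$\mathbf E_L$ be the sum of those terms of the Eisenstein series that lie in
$L$. The family $\mathbf E=(\mathbf E_L)$ is $\Gamma_2^J$-invariant, so
Lemma~\ref{formal}\,(2) applies to $\mathbf F:=\mathbf E|\Delta_p$. By absolute
convergence $E_{k,m}^{J,2}|\Delta_p=\sum_L\mathbf F_L$. We show that every
$\mathbf F_L$ is zero.

If $\mathbf F_L\neq0$, then $L$ contains $1|\gamma g[X]$ for some
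$\gamma\in\Gamma_2^J$, $X\in\Z^4$, and $g\in Sp_2(\Q)$ with $pg$ integral.
Moving the Heisenberg part of $\gamma$ to the right, we see that $L$ contains
$1|g'[Y]$ with $g'\in Sp_2(\Q)$ and $Y\in\frac1p\Z^4$. Since $P$ preserves the
constants, Lemma~\ref{cosets} lets us take $g'=h_d\eta$ with
$\eta\in\Gamma\times\Gamma$. This matrix is integral, so $g'[Y]=[Y']g'$ with
$Y'\in\frac1p\Z^4$. By \eqref{heis}, $L$ is therefore spanned by $f_x|\eta$,
where
\[
f_x:=1|[x/p,0]\,h_d=\ee_{mx^tx/p^2,\,2mx/p}\,|h_d,\qquad x=(x_1,x_2)\in\Z^2 .
\]
Fix $d$ and write $c(x)f_x$ for the component of $\mathbf F$ in $\C f_x$. As
$\mathbf F|\eta=\mathbf F$, it suffices to prove that $c=0$.

The elements $[\lambda,0]$ and $w$ commute with $h_d$. Hence
$f_x|[\lambda,0]=f_{x+p\lambda}$ for $\lambda\in\Z^2$, and
$f_x|w=f_{x\sigma}$. By Lemma~\ref{formal}, $c(x)$ depends only on $x$ modulo
$p$, and
\begin{equation}\label{odd}
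c(x_2,x_1)=-c(x_1,x_2).
\end{equation}
Next, $\eta_d:=\sm1101^\uparrow\sm10{d^2}1^\downarrow\in\Gamma\times\Gamma$
satisfies
\[
h_d\,\eta_d=
\left(\begin{smallmatrix}1&-d&1&0\\0&1&0&0\\0&0&1&0\\0&0&d&1\end{smallmatrix}\right)h_d .
\]
So \eqref{parabolic} gives $f_x|\eta_d=e(mx_1^2/p^2)f_{(x_1,x_2-dx_1)}$, and
therefore
\begin{equation}\label{shear}
c(x_1,x_2-dx_1)=e(mx_1^2/p^2)\,c(x_1,x_2).
\end{equation}

By \eqref{odd}, $c$ vanishes on the diagonal $x_1\equiv x_2\pmod p$, and off
the diagonal we may assume that $p\nmid x_1$. If $p\nmid d$, then repeated use
of \eqref{shear} moves $x$ to the diagonal, so $c(x)=0$. If $p\mid d$, then
\eqref{shear} reads $c(x)=e(mx_1^2/p^2)\,c(x)$. The factor differs from $1$
because $p^2\nmid m$, and again $c(x)=0$.
\end{proof}

\section{Eisenstein series of Klingen type}
It remains to exhibit forms that violate \eqref{relation}. As in
\cite[Section 7]{BH07}, the reason is that a cusp form cannot have the
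eigenvalue of an Eisenstein series. We use the Siegel operator in place of a
pullback formula. It sends $\Phi\in J_{k,m}^2$ to the form
$\mathcal S\Phi\in J_{k,m}^1$ whose coefficient at $(n,r)$ is
$c_r(D_1):=C_{r,0}(D_1,0,0)$, where $D_1=r^2-4mn$.

\begin{proposition}
Let $k\geq4$ and $\Phi\in J_{k,m}^2$. If $\mathcal S\Phi$ is a non-zero cusp
form, then $\Phi\notin\E_{k,m}^{(p)}$ for every prime $p\nmid2m$.
\end{proposition}

\begin{proof}
Suppose that \eqref{relation} holds. For $D_2=D=r_2=0$ it becomes
\[
(1+p^{2k-3})\,c_r(D_1)=c_{pr}(p^2D_1)+p^{k-2}\chi_{D_1}(p)\,c_r(D_1)
+p^{2k-3}c_{\bar pr}(D_1/p^2).
\]
For each $r$ modulo $2m$, the $c_r(D_1)$ are the coefficients of a cusp form of
weight $k-\frac12$ \cite[\S5]{EZ85}. By Hecke's estimate,
$\beta:=\sup_{r,\,D_1<0}|c_r(D_1)|\,|D_1|^{-k/2}$ is finite, and by assumption
it is positive. The relation gives
\[
(1+p^{2k-3})\,\beta\leq(p^k+p^{k-2}+p^{k-3})\,\beta<2p^k\beta ,
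\]
which is impossible for $k\geq4$.
\end{proof}

For even $k>4$, the Klingen Eisenstein series attached to a cusp form
$\phi\in J_{k,m}^1$ lies in $J_{k,m}^2$ and is mapped to $\phi$ by $\mathcal S$
\cite[Section 2]{Zi89}. If $\phi\neq0$, it therefore belongs to none of the
spaces $\E_{k,m}^{(p)}$. Together with Theorems \ref{DualityTheorem} and
\ref{EisenTheorem}, this gives
\[
0\neq\E_{k,m}\subseteq\E_{k,m}^{(p)}\subsetneq J_{k,m}^2
\]
whenever such a $\phi$ exists, for instance for $m=1$ and all even $k\geq10$
\cite[\S3]{EZ85}.

\end{document}
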